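\documentclass{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{Example}{Example}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CC{\mathscr C}
\def\DD{\mathscr D}
\def\PP{\mathscr P}
\def\UU{\mathscr U}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Cuspidal rational torsion subgroup of $J_1(p^n)$]
  {A short proof of the structure theorem for the cuspidal rational
   torsion subgroup of $J_1(p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this article, we give a short proof of the theorem of Yang and Yu
  on the $p$-primary part of the cuspidal rational torsion subgroup of
  $J_1(p^n)$, where $p$ is a regular prime. The proof takes place on a
  single modular curve, treats $p=2,3$ together with the other primes,
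  and produces a generator of each cyclic factor.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $J_1(N)$ be the Jacobian of the modular curve $X_1(N)$. The cusps
$a/N$ with $(a,N)=1$ are called the \emph{$\infty$-cusps}. They are
rational on the model of $X_1(N)$ over $\Q$ on which $\infty$ is
rational, and by the Manin--Drinfeld theorem their differences generate
a finite subgroup $\CC_1^\infty(N)$ of $J_1(N)(\Q)$.

The order of this group was found by Kubert and Lang
\cite[Chapter 6]{KL} for powers of a prime $p\ge5$, and by J.~Yu
\cite{Yu} in general. (For the group of all classes of Galois-stable
cuspidal divisors of degree $0$, see the recent work of Brunault
\cite{Brunault}.) Using Yu's formula, Yang \cite{Yang2} constructed a
basis for the modular units with divisors supported on the
$\infty$-cusps. His computations with this basis led to a conjecture on
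the $p$-primary part of $\CC_1^\infty(p^n)$, which he then proved with
J.-D.~Yu \cite{YY}. To state the result, call a prime $p$
\emph{regular} if it divides the numerator of no Bernoulli number $B_k$
with $k$ even and $2\le k\le p-3$. In particular, $2$ and $3$ are
regular.

\begin{Theorem}[Yang and Yu] \label{theorem: main}
  Let $p$ be a regular prime and $p^n\ge5$. Put $s=2$ if $p=2$, $s=1$
  if $p=3$, and $s=0$ if $p\ge5$. Then the $p$-primary part of
  $\CC_1^\infty(p^n)$ is isomorphic to
  $$
    \prod_{k=1}^{n-s-1}
    \Big((\Z/p^{2k-1}\Z)\times(\Z/p^{2k}\Z)^{\mu_k}\Big),
  $$
  where
  $$
    \mu_k=\begin{cases}
    \frac12(p-1)^2p^{n-k-2}-1, &\text{if }k\le n-2,\\
    \frac12(p-5), &\text{if }k=n-1.\end{cases}
  $$
  In particular, for $n\ge2$ its $p$-rank is $\frac12(p-1)p^{n-2}-1$.
\end{Theorem}

The proof in \cite{YY}, which is the only earlier one that we know, is
an induction along the coverings $X_1(p^{n+1})\to X_1(p^n)$. It starts
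from Yu's description of the modular units, the class number formula,
and Yang's basis. It then finds the $p$-rank from a determinant, studies
two maps between consecutive levels, and recovers the multiplicities by
counting.

The purpose of the present article is to give a direct proof that needs
none of these results. We regard divisors as polynomials in one
variable. Regularity of $p$ says that the Bernoulli element giving the
divisor of a Siegel function is a $p$-adic unit divided by a linear
polynomial. Once this unit is cancelled, an explicit change of basis
makes the relations among the cusps diagonal. Apart from elementary
facts, we quote only the basic properties of Siegel functions, the
boundedness of denominators of cusp forms, and Kummer's congruence. Each
is stated where it is used.

Several ingredients come from earlier work. The description of cuspidal
groups by group rings and Stickelberger elements is due to Kubert and
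Lang \cite[Chapters 5 and 6]{KL}. Clearing the denominator of such an
element with a linear factor is the usual step in the construction of
$p$-adic $L$-functions \cite[Chapters 7 and 12]{Washington}, and it is
used character by character in \cite[Section 5.2]{YY}. Along the way we
reprove, in the form we need, the prime power case of
\cite[Theorem 4]{Yu}. The $q$-expansion argument used for this is Kubert
and Lang's \cite[Chapter 4]{KL}, as simplified for $X_1(N)$ by Streng
\cite{Streng}. What we add is the reduction to the ideal $I$ defined
below and the diagonalization in Proposition
\ref{proposition: diagonal}.

In Section \ref{section: outline} we deduce Theorem \ref{theorem: main}
from three propositions. Section \ref{section: units} contains two
lemmas on Siegel functions, and the propositions are proved in Section
\ref{section: proofs}.

\section{Outline of proof of Theorem \ref{theorem: main}}
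\label{section: outline}

\subsection{Notations and conventions}

Throughout, $N=p^n\ge5$, so that $n>s$, and $v$ is the $p$-adic
valuation. Take $\alpha=3$ if $p=2$, and let $\alpha$ be a primitive
root modulo $p^2$ if $p$ is odd. Then $\alpha$ generates
$(\Z/p^m\Z)^\times/\pm1$ for every $m\ge0$. The order $\phi_m$ of this
group is $1$ for $m\le s$ and $\frac12(p-1)p^{m-1}$ for $m>s$. We set
\begin{align*}
  w_m&=x^{\phi_m}-1, \qquad \Phi_m=w_m/w_{m-1}, \qquad
    r_m=\deg\Phi_m=\phi_m-\phi_{m-1},\\
  t&=x-\alpha^2,\\
  R&=\Z[x]/(w_n),\\
  I&=\text{the ideal of $R$ generated by the elements }
     p^{2(n-m)}w_{m-1},\quad s<m\le n.
\end{align*}
The $\infty$-cusps are the points $\alpha^j/N$, $0\le j<\phi_n$. We
identify $\alpha^j/N$ with $x^{-j}$, so that $R$ is the group of
divisors supported on these cusps, and we put
\begin{align*}
  \DD&=(x-1)R,\text{ the subgroup of divisors of degree }0,\\
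  \PP&=\text{the subgroup of principal divisors in }\DD.
\end{align*}
Thus $\CC_1^\infty(N)=\DD/\PP$. Since $w_s=x-1$, we have
$p^{2n}\DD\subset I\subset\DD$. We write $R_p$, $I_p$, $\DD_p$, $\PP_p$
for the tensor products with $\Z_p$.

Finally, let $B_2(y)=\{y\}^2-\{y\}+1/6$, where $\{y\}$ is the fractional
part of $y$, and define
$$
  \beta_m(a)=\frac{p^m}2B_2\left(\frac a{p^m}\right), \qquad
  \theta=\sum_{j=0}^{\phi_n-1}\beta_n(\alpha^j)x^{-j}\in R\otimes\Q.
$$
The function $\beta_m$ is even and has period $p^m$. The multiplication
formula for $B_2$ reads
\begin{equation} \label{equation: distribution}
  \sum_{\substack{a\bmod p^l\\ a\equiv g\bmod p^m}}\beta_l(a)
  =\beta_m(g), \qquad 0\le m\le l.
\end{equation}

\subsection{Outline of proof of Theorem \ref{theorem: main}}

The first proposition contains all that we use about regular primes, and
the second all that we use about the curve. The third is a statement
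about polynomials.

\begin{Proposition} \label{proposition: unit}
  If $p$ is regular, then $u=t\theta$ is a unit of $R_p$.
\end{Proposition}

\begin{Proposition} \label{proposition: principal}
  If $\theta$ is invertible in $R\otimes\Q$, then
  $\PP=\DD\cap\theta I$.
\end{Proposition}

\begin{Proposition} \label{proposition: diagonal}
  For every prime $p$, we have
  $$
    \DD_p\big/\{D\in\DD_p:~tD\in I_p\}\simeq\prod_{m=s+1}^{n-1}
    \Big((\Z/p^{2(n-m)-1}\Z)\times(\Z/p^{2(n-m)}\Z)^{r_m-1}\Big).
  $$
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
  By Proposition \ref{proposition: unit}, $t$ and $\theta$ are
  invertible in $R\otimes\Q_p$, and hence in $R\otimes\Q$. Since $\Z_p$
  is flat over $\Z$, Proposition \ref{proposition: principal} gives
  $$
    \PP_p=\DD_p\cap\theta I_p=\DD_p\cap t^{-1}uI_p
    =\{D\in\DD_p:~tD\in I_p\}.
  $$
  So the $p$-primary part $\DD_p/\PP_p$ of $\CC_1^\infty(N)$ is the
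  group in Proposition \ref{proposition: diagonal}. Put $k=n-m$. As
  $r_m=\frac12(p-1)^2p^{m-2}$ for $m>\max(s,1)$, and $r_1=\frac12(p-3)$
  for $p\ge5$, we have $r_m-1=\mu_k$. The $p$-rank is
  $\sum_{s<m<n}r_m=\phi_{n-1}-1$, which equals $\frac12(p-1)p^{n-2}-1$
  for $n\ge2$.
\end{proof}

\section{Modular units on $X_1(N)$} \label{section: units}

\subsection{Siegel functions}

For an integer $g$ not divisible by $N$, and $q=e^{2\pi i\tau}$, put
$$
  Q(g)=\frac{g^2}{2N}-\frac g2+\frac N{12}, \qquad
  E_g(\tau)=q^{Q(g)}\prod_{l=1}^\infty(1-q^{(l-1)N+g})(1-q^{lN-g}).
$$
We use the following standard facts; see \cite[Chapter 2]{KL} or
\cite[Corollary 2 and Lemma 2]{Yang}.
\begin{enumerate}
\item[(a)] We have $E_{g+N}=E_{-g}=-E_g$. For
  $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
  \in\Gamma_0(N)$,
  $$
    E_g(\gamma\tau)=\epsilon(\gamma)e^{\pi i(g^2ab/N-gb)}E_{ag}(\tau),
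  $$
  where $\epsilon(\gamma)$ is a root of unity independent of $g$.
\item[(b)] The function $E_g^{12N}$ is a modular function on $X_1(N)$
  with zeros and poles only at cusps, so $E_g$ has a divisor with
  rational coefficients. Its order at a cusp $a/c$ in lowest terms, with
  $(c,N)=p^m$, is $\beta_m(ag)$.
\end{enumerate}

\subsection{The group $\UU$}

Let $\UU$ be the group of products $\prod_{0<g<N/2}E_g^{e_g}$ with
integer exponents such that
\begin{equation} \label{equation: orbit}
  \sum_{g\equiv\pm a\bmod N/p}e_g=0\qquad\text{for every integer }a.
\end{equation}
It is generated by the quotients $E_g/E_h$ with $0<g,h<N/2$ and
$g\equiv\pm h\bmod N/p$.

\begin{Lemma} \label{lemma: modular}
  If $F\in\UU$ has integral order at $\infty$, then $F$ is a modular
  function on $X_1(N)$.
\end{Lemma}

\begin{proof}
  Let $\gamma\in\Gamma_1(N)$ have top row $(a,b)$, with $a=1+kN$. By
  (a),
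  $$
    E_g(\gamma\tau)=\epsilon(\gamma)(-1)^{k(b+1)g}
    e^{\pi ib(g^2/N-g)}E_g(\tau).
  $$
  The sign cancels in each generator $E_g/E_h$. Indeed, if $p=2$, then
  $g\equiv h\bmod 2$. If $p$ is odd, then $k(b+1)$ is even, since an odd
  $k$ makes $a$ even and so $b$ odd. Hence
  $F(\gamma\tau)=e^{2\pi ib\ord_\infty F}F(\tau)$ for all $F\in\UU$, and
  the lemma follows.
\end{proof}

\begin{Lemma} \label{lemma: divisors}
  We have $\div\UU=\theta I$.
\end{Lemma}

\begin{proof}
  By (b), a generator $E_g/E_h$ has order $0$ away from the
  $\infty$-cusps. The condition $g\equiv\pm h\bmod N/p$ means that
  $$
    g\equiv\pm p^{n-m}\alpha^i,\qquad h\equiv\pm p^{n-m}\alpha^{i'}
    \pmod N
  $$
  with $1\le m\le n$ and $i\equiv i'\bmod\phi_{m-1}$. If $m\le s$, then
  $g=h$, so let $m>s$. Put
  $$
    \nu_m=\Phi_{m+1}\cdots\Phi_n=\sum_{l=0}^{p^{n-m}-1}x^{l\phi_m}.
  $$
  Up to sign, the numbers $\alpha^{j+l\phi_m}$, $0\le l<p^{n-m}$, run
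  through the residues modulo $N$ that are congruent to $\alpha^j$
  modulo $p^m$. So \eqref{equation: distribution} gives
  $\nu_m\theta=\sum_j\beta_m(\alpha^j)x^{-j}$. The order of $E_g$ at
  $\alpha^j/N$ is $\beta_n(\alpha^jg)=p^{n-m}\beta_m(\alpha^{i+j})$, and
  therefore
  $$
    \div(E_g/E_h)=(x^i-x^{i'})\,p^{n-m}\nu_m\theta.
  $$
  The differences $x^i-x^{i'}$ with $i\equiv i'\bmod\phi_{m-1}$ span
  $w_{m-1}R$. Thus $\div\UU=\theta I'$, where $I'$ is the ideal
  generated by the elements $p^{n-m}\nu_mw_{m-1}$, $s<m\le n$.

  To see that $I'=I$, let $I^{(m)}$ be the ideal generated by the
  $p^{2(n-l)}w_{l-1}$ with $m<l\le n$. We claim that
  $$
    p^{n-m}\nu_m\equiv p^{2(n-m)}\pmod{I^{(m)}},\qquad s<m\le n.
  $$
  For $m=n$ both sides are $1$. For $m<n$ we have
  $\Phi_{m+1}\equiv p\bmod w_m$ and $p^{2(n-m-1)}w_m\in I^{(m)}$, so
  descending induction gives
  $$
    p^{n-m}\nu_m=p\,\Phi_{m+1}\cdot p^{n-m-1}\nu_{m+1}
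    \equiv p\,\Phi_{m+1}\cdot p^{2(n-m-1)}\equiv p^{2(n-m)}.
  $$
  By the claim, the generators of $I'$ are obtained from those of $I$ by
  a triangular matrix over $R$ with diagonal entries $1$. Hence $I'=I$.
\end{proof}

\section{Proof of Propositions} \label{section: proofs}

\subsection{Proof of Proposition \ref{proposition: unit}}

We first check that $u\in R_p$. Since $\beta_n(a)=Q(a)$ for $0\le a<N$
and $Q(a+N)=Q(a)+a$, we have $\beta_n(a)\equiv Q(a)\bmod\Z$ for all
integers $a$. With $a=\alpha^j$, the coefficient of $x^{-j}$ in $u$ is
therefore
$$
  \beta_n(\alpha a)-\alpha^2\beta_n(a)\equiv
  \frac{\alpha(\alpha-1)}2a+(1-\alpha^2)\frac N{12}\pmod\Z.
$$
It lies in $\Z_p$ because $N/12$ does.

Modulo $p$, the polynomial $w_n$ is a power of $x^{\phi_1}-1$, which
splits over $\Z_p$. So the maximal ideals of $R_p$ are the ideals
$(p,x-\zeta)$ with $\zeta\in\Z_p$ and $\zeta^{\phi_1}=1$, and we must
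show that each $u(\zeta)$ is a $p$-adic unit. Let $\chi$ be the even
character modulo $p$ with $\chi(\alpha)=\zeta^{-1}$. By
\eqref{equation: distribution},
$$
  u(\zeta)=\frac{\zeta-\alpha^2}2\sum_{a=1}^{p-1}\chi(a)\beta_1(a).
$$
For $\zeta=1$ the sum is $\beta_0(0)-\beta_1(0)$, so
$u(1)=(1-\alpha^2)(1-p)/24$. This is a unit, as $v(1-\alpha^2)=v(24)$
for every $p$.

Now let $\zeta\ne1$. Then $p\ge5$ and $\chi=\omega^{k-2}$, where
$\omega$ is the Teichm\"uller character, $k$ is even, and
$4\le k\le p-1$. We have $\zeta\equiv\alpha^{2-k}\bmod p$ and
$$
  u(\zeta)=\tfrac14(\zeta-\alpha^2)B_{2,\chi},\qquad
  B_{2,\chi}=p\sum_{a=1}^{p-1}\chi(a)B_2(a/p).
$$
If $k\le p-3$, then $\zeta-\alpha^2$ is a unit. So is $B_{2,\chi}$, by
the regularity of $p$ and Kummer's congruence
$B_{2,\omega^{k-2}}/2\equiv B_k/k\bmod p$
\cite[Theorem 5.11 and Corollary 5.13]{Washington}. If $k=p-1$, then
$pB_{2,\chi}\equiv\sum_a\chi(a)a^2\equiv-1\bmod p$, so
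$v(B_{2,\chi})=-1$. On the other hand $v(\zeta-\alpha^2)=1$, because
$\zeta-\alpha^2$ is divisible by $p$ and divides
$\zeta^{\phi_1}-\alpha^{2\phi_1}=1-\alpha^{p-1}$. Again $u(\zeta)$ is a
unit. \qed

\subsection{Proof of Proposition \ref{proposition: principal}}

Lemmas \ref{lemma: modular} and \ref{lemma: divisors} show that
$\DD\cap\theta I\subset\PP$.

Conversely, let $\div f\in\PP$. We scale $f$ so that $f=q^kf_0$, where
$f_0$ is a power series in $q$ with constant term $1$. Since $\theta$ is
invertible, $\div\UU=\theta I$ spans $\DD\otimes\Q$. Hence
$$
  f^M=\prod_{0<g<N/2}E_g^{e_g}
$$
for some $M\ge1$ and some integers $e_g$ satisfying
\eqref{equation: orbit}. It suffices to show that $M$ divides every
$e_g$, for then $f\in\UU$ and $\div f\in\theta I$.

We have $f_0^M\in1+q\Z[[q]]$, so $f_0$ has rational coefficients. Its
denominators are bounded. Indeed, the product of $f$ with a large power
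of the discriminant $\Delta\in q+q^2\Z[[q]]$ is a cusp form on
$\Gamma_1(N)$, and the cusp forms of a given weight at least $2$ have a
basis with integral $q$-expansions \cite[Theorem 3.52]{Shimura}. Let $A$
be the least positive integer with $Af_0\in\Z[[q]]$. If a prime $\ell$
divided $A$, then $Af_0$ would reduce to a nonzero element of the domain
$\F_\ell[[q]]$ whose $M$th power is zero. Thus $f_0\in\Z[[q]]$.

Now $f_0=\prod_gH_g^{e_g/M}$, where $H_g=q^{-Q(g)}E_g=1-q^g+O(q^{g+1})$
is a unit of $\Z[[q]]$. Suppose that $M\nmid e_g$ for some $g$, and take
the least such $g$. Dividing $f_0$ by the factors of smaller index
leaves a series $1-(e_g/M)q^g+\cdots$ with integer coefficients, which
is a contradiction. \qed

\subsection{Proof of Proposition \ref{proposition: diagonal}}

Below, $m$ ranges over $s<m\le n$. Any family of monic multiples of
$x-1$, one of each degree $1,\ldots,\phi_n-1$, is a $\Z_p$-basis of
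$\DD_p$. One such family is
$$
  e_{m,j}=w_{m-1}t^j,\qquad 0\le j<r_m.
$$
The elements $p^{2(n-m)}e_{m,j}$ form a basis of $I_p$. Indeed, they lie
in $I_p$ and include its generators, so we need only see that their span
is stable under multiplication by $t$. This holds because
$te_{m,r_m-1}-w_m=w_{m-1}(t^{r_m}-\Phi_m)$ is a combination of
$e_{m,0},\ldots,e_{m,r_m-1}$, while $w_m=e_{m+1,0}$ for $m<n$ and
$w_n=0$.

Put $\lambda_m=\Phi_m(\alpha^2)$. For $l\ge s$, the valuation of
$w_l(\alpha^2)=\alpha^{2\phi_l}-1$ is $l$ if $p$ is odd and $l+1$ if
$p=2$. Hence $v(\lambda_m)=1$. We get a second basis of $\DD_p$ by
replacing each $e_{m,r_m-1}$ with the monic polynomial of the same
degree
$$
  f_m=w_{m-1}\,\frac{\Phi_m-\lambda_m}{t},\qquad\text{for which}\quad
  tf_m=w_m-\lambda_mw_{m-1}.
$$
Write $D\in\DD_p$ in the second basis as
$$
  D=\sum_m\Big(y_mf_m+\sum_{j=1}^{r_m-1}z_{m,j}e_{m,j-1}\Big).
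$$
With $y_s=0$, the expression of $tD$ in the first basis is
$$
  tD=\sum_m\Big((y_{m-1}-\lambda_my_m)e_{m,0}
  +\sum_{j=1}^{r_m-1}z_{m,j}e_{m,j}\Big).
$$
So $tD\in I_p$ if and only if, for each $m$, the number $p^{2(n-m)}$
divides $y_{m-1}-\lambda_my_m$ and all the $z_{m,j}$. We take the
conditions on the $y_m$ in increasing order of $m$. Once
$v(y_{m-1})\ge2(n-m)+1$ is known, as it is for $m=s+1$, the $m$th
condition is equivalent to $v(y_m)\ge2(n-m)-1$, and this is the
hypothesis for the next step. Therefore $tD\in I_p$ if and only if
$$
  v(y_m)\ge2(n-m)-1\quad\text{and}\quad v(z_{m,j})\ge2(n-m)
  \qquad\text{for all }m\text{ and }j.
$$
For $m=n$ these conditions are empty. The quotient is thus the direct
sum, over $s<m<n$, of the cyclic group of order $p^{2(n-m)-1}$ generated
by $f_m$ and the $r_m-1$ cyclic groups of order $p^{2(n-m)}$ generated
by $e_{m,0},\ldots,e_{m,r_m-2}$. \qed

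\begin{Example}
  Let $N=27$ and $\alpha=2$. Then $R=\Z[x]/(x^9-1)$, $t=x-4$, and
  $I=(9(x-1),\,x^3-1)$. The coefficients of $1,x^{-1},\ldots,x^{-8}$ in
  $4u$ are
  $$
    -23,\ -19,\ -11,\ 5,\ 17,\ -7,\ 13,\ 1,\ 25.
  $$
  Their sum is $1$, so $u$ is a unit of the local ring $R\otimes\Z_3$.
  We have $\lambda_2=21$ and $f_2=(x-1)(x+5)$. Hence
  $\CC_1^\infty(27)\otimes\Z_3\simeq(\Z/3\Z)\times(\Z/9\Z)$, and the two
  factors are generated by the images of the divisors $(x-1)(x+5)$ and
  $x-1$.
\end{Example}

\end{document}
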